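\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\title{Tiling of Hyperbolic Surface by Polygons with Small Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bb}{\mathbb}
\newcommand{\one}{\vec{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
If congruent copies of a polygon tile a closed surface, then the vertices form a balanced corner system. We prove a converse for convex hyperbolic polygons with any number of edges and angle sum at most $\frac{\pi}{300}$. When the edge lengths are distinct and one explicit type of angle equality is absent, this determines exactly which of these polygons tile a closed surface edge-to-edge. For polygons with angles $\frac{2\pi a_i}{N}$, large $N$ and arbitrary edge lengths, we determine all the surfaces that are tiled: area and parity are the only obstructions. Without any assumption on the size of the angles, we also find all triangles with an irrational angle that tile a closed hyperbolic surface edge-to-edge.

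{\em 2020 MR Subject Classification}: 52C20, 05B45, 51M10, 05C10.
\end{abstract}

\section{Overview}
\label{intro}

Which polygons tile a closed hyperbolic surface? Li, Wang, Wu and Yan \cite{lwwy} answered this for heptagons in tilings with the maximal number of tiles. Their search uses a necessary condition: every corner of the prototile appears equally often, so that the corner system is balanced. We show that, for polygons with small angles and any number of edges, this counting condition is essentially sufficient.

Throughout the paper, $P$ is a compact hyperbolic $n$-gon, $n\ge 3$, which is convex in the sense that all angles are $<\pi$. Tilings are edge-to-edge, and mirror images of $P$ are allowed. A tile of a closed surface may be glued to itself.

\begin{theorem}\label{thm1}
Suppose the angle sum of $P$ is at most $\frac{\pi}{300}$.
\begin{enumerate}
\item If the admissible and non-exceptional vertices of $P$ form a balanced corner system, then $P$ tiles a closed hyperbolic surface.
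\item Suppose $P$ has distinct edge lengths and no exceptional vertex. Then $P$ tiles a closed hyperbolic surface if and only if its admissible vertices form a balanced corner system.
\end{enumerate}
\end{theorem}

We explain the terms, following the notation of \cite{lwwy}. The corners of $P$ are labelled circularly by $i\in{\bb Z}_n$, and $[i]$ is the angle at $i$. The edge from $i$ to $i+1$ is $\bar{i}$, and its length is $|\bar{i}|$. A {\em vertex} of $P$, in the sense of a possible vertex of a tiling, is a vector $v$ of non-negative integers satisfying $\sum v_i[i]=2\pi$. A set of vertices is a {\em corner system}. It is {\em balanced} if $\one=(1,\dots,1)$ lies in the cone that it spans.

\begin{definition}
A vertex $v$ is {\em odd} if all $v_i$ are odd. It is {\em even} if all $v_i$ are even, and the labels $i$ with $v_i>0$ are consecutive in ${\bb Z}_n$. Odd and even vertices are {\em admissible}. An odd vertex is {\em exceptional} if exactly one $v_i$ is different from $1$.
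\end{definition}

A polygon has finitely many vertices in this sense. Therefore the criterion in Theorem \ref{thm1} is a finite linear program. The first part has no condition on the edge lengths, and the bound on the angle sum does not depend on $n$.

The classical statement of this kind is Poincar\'e's theorem, by which every polygon satisfying $k_i[i]=\pi$ for integers $k_i\ge 2$ is a tile. As an example of Theorem \ref{thm1}, suppose instead that
\[
k_i[i]+[i+1]=\pi \text{ for all }i\in{\bb Z}_n,
\]
where the positive integers $k_i$ satisfy $\sum k_i^{-1}\le\frac{1}{300}$. Doubling these equalities gives even vertices. They are balanced, because the equations $k_ix_i+x_{i-1}=1$ describe the fixed point of a contraction of $[0,1]^n$. Therefore every convex polygon with these angles tiles a closed surface.

The earlier results closest to Theorem \ref{thm1} concern the hyperbolic plane ${\bb H}^2$. Margulis and Mozes \cite{mm} used angle equalities to construct convex polygons that tile ${\bb H}^2$ but no closed surface. Goodman-Strauss \cite[Theorem 6.2]{gs} proved that a triangle with exactly one vertex $v$ tiles ${\bb H}^2$ if and only if the $v_i$ are at least $2$ and have the same parity. See \cite{dig} for further tiles obtained from these results. In ${\bb H}^2$, a surplus of one corner can be pushed to infinity. On a closed surface, all the corners must be used up exactly. Tilings of closed surfaces by one or two tiles, including two tiles with distinct edge lengths, are studied in \cite{lwwy1,lwwy2}.

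The next question is which surfaces a given polygon tiles. Let $n_\ell$ be the number of edges of $P$ of length $\ell$. Let $\Lambda$ be the lattice of all $v\in{\bb Z}^n$ such that $\sum_{|\bar{i}|=\ell}(v_i+v_{i+1})$ is even for every $\ell$. It contains $\one$ and $2{\bb Z}^n$.

\begin{theorem}\label{thm2}
Let $a=(a_0,\dots,a_{n-1})$ be positive integers with greatest common divisor $1$. There is $N_0=N_0(a)$ with the following property. Suppose $N\ge N_0$ is an integer, $P$ has angles $[i]=\frac{2\pi a_i}{N}$, and $S$ is a closed connected surface of Euler characteristic $\chi<0$, orientable or not. Then $S$ has a hyperbolic metric in which it is tiled by $P$ if and only if
\begin{enumerate}
\item $f=-2\pi\chi/\text{\rm area}(P)$ is an integer;
\item $fn_\ell$ is even for every $\ell$;
\item $a\cdot v=N$ for some $v\in\Lambda$.
\end{enumerate}
\end{theorem}

The third condition always holds for even $N$. In that case $P$ tiles every closed surface whose area is an even multiple of its own. For regular polygons, Edmonds, Ewing and Kulkarni \cite{eek} proved that the counting conditions suffice, without assuming that $N$ is large. Theorem \ref{thm2} is an asymptotic version of their theorem for arbitrary convex polygons with rational angles.

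Finally, we find all the continuous families of triangles. Here the angles need not be small, and exceptional vertices are allowed.

\begin{theorem}\label{thm3}
Suppose the angles $\alpha,\beta,\gamma$ of a hyperbolic triangle are not all rational multiples of $\pi$, and let $\theta=\alpha+\beta+\gamma$. The triangle tiles a closed hyperbolic surface if and only if $\frac{2\pi}{\theta}$ is an integer or, up to permuting the angles,
\[
m\theta+2p\big((s+t)\alpha+s\beta\big)=2\pi,\qquad
m'\theta+2q\big(t\beta+(s+t)\gamma\big)=2\pi,
\]
for some integers $m,m'\ge 0$, $p,q\ge 1$, and coprime $s,t\ge 0$.
\end{theorem}

We outline the proof of Theorem \ref{thm1}. We do not place the tiles one by one. We write down a table that assigns each corner of each tile to a vertex. Lemma \ref{table} turns the table into a surface, provided it satisfies a parity condition and a connectivity condition. The lemma uses Kotzig's idea of merging circuits by switching \cite{kotzig}, which is familiar from the theory of graph embeddings (see \cite{ee}). The main work, in Section \ref{small}, is to fill in the table. Every place where different corners meet at a vertex is confined to a bounded number of rows, and the small angle sum supplies enough repeated corners to complete and connect these rows.

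We end the overview with two remarks on the scope of the results.

First, the hypotheses on the angle sum and on exceptional vertices cannot be dropped. Proposition \ref{bad} gives balanced triangles that do not even tile ${\bb H}^2$. Some have an exceptional vertex and arbitrarily small angle sum. Another has no exceptional vertex and angle sum $\frac{23\pi}{24}$. We have not tried to optimize the constant $\frac{\pi}{300}$.

Second, we do not obtain a full classification of the triangles with rational angles. Equal edge lengths and non-edge-to-edge tilings may also allow vertices that are not admissible, and the second part of Theorem \ref{thm1} says nothing about these.

\section{Gluings and Corner Systems}

\subsection{Gluing}

A {\em gluing} consists of finitely many copies of $P$, called tiles, in which every side is either glued isometrically to another side, or {\em folded} onto itself at its midpoint. A glued pair of sides is an {\em edge}. By passing from one corner to the next across a glued or folded side, we arrange the corners into cycles, which are the vertices of the gluing. In particular, a fold puts the corners at the two ends of the side next to each other. The {\em content} of a vertex is the vector that counts its corners of each label.

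\begin{lemma}\label{orbifold}
If the angle sum at every vertex of a gluing is $2\pi$ divided by a positive integer, then $P$ tiles a closed hyperbolic surface.
\end{lemma}

\begin{proof}
A component of the gluing is a closed hyperbolic orbifold, with cone points of order $2$ at the midpoints of the folded sides. Therefore it is ${\bb H}^2/\Gamma$ for a discrete cocompact group $\Gamma$, and the tiles lift to an edge-to-edge tiling of ${\bb H}^2$. By Selberg's lemma, $\Gamma$ has a torsion free subgroup of finite index. The quotient by this subgroup is the required surface. See \cite{ratcliffe} for both facts.
\end{proof}

Consider two different edges of the same length, directed from $x$ to $y$ and from $x'$ to $y'$. A {\em switch} cuts both edges open, and glues the two sides of the first to the two sides of the second, respecting the directions. There are two ways to do this. In an oriented gluing, we choose the one that glues left sides to right sides, so that the result is oriented.

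\begin{lemma}\label{switch}
If $x\ne x'$, $y\ne y'$ and $\{x,x'\}\ne\{y,y'\}$, then the switch changes the graph of vertices and edges by identifying $x$ with $x'$, and $y$ with $y'$.
\end{lemma}

\begin{proof}
The change at the tails opens the two cycles $x,x'$ and joins them into one. The heads then still lie on different cycles, and the change at the heads joins these.
\end{proof}

\subsection{Admissible Vertex}

\begin{lemma}\label{necessary}
If $P$ has distinct edge lengths, then every vertex in a tiling by $P$ is admissible. For any $P$, the vertices in a tiling of a closed surface form a balanced corner system.
\end{lemma}

\begin{proof}
Consider the $n$-cycle whose nodes are the edges $\bar{i}$, and in which the corner $i$ is the arc joining $\overline{i-1}$ to $\bar{i}$. If the lengths are distinct, then $\bar{i}$ is glued only to $\bar{i}$. Going around a vertex $v$ then gives a closed walk that uses the arc $i$ exactly $v_i$ times. Therefore all $v_i+v_{i+1}$ are even, and the arcs used are consecutive. On a closed surface with $f$ tiles, the sum of all the vertices is $f\one$.
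\end{proof}

By the lemma, the second part of Theorem \ref{thm1} follows from the first.

\subsection{Table}

A {\em table} has finitely many rows, and columns indexed by ${\bb Z}_n$. Its entries are {\em names}, and each name occurs in only one column. We regard a row as a tile, the entry in column $i$ as its corner $i$, and the gap between columns $i$ and $i+1$ as its side $\bar{i}$. Some sides may be {\em marked}.

The {\em class} of an unmarked side is the pair of names at its ends. Two corners with the same name are {\em linked} if they are ends of unmarked sides of the same class. We extend this to an equivalence relation.

\begin{lemma}\label{table}
Suppose a table satisfies the following.
\begin{enumerate}
\item Every class contains an even number of sides.
\item Any two corners with the same name are linked.
\item For each name, the marked sides have either no end or exactly two ends with this name.
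\end{enumerate}
Then the unmarked sides can be glued in pairs, matching equal names, such that the corners with each name form either one cycle, or one path between the two marked ends.
\end{lemma}

\begin{proof}
Pair the sides within each class. If a name has two marked ends, we formally join them. Then the corners with each name are divided into cycles. Choose the pairing with the least total number of cycles.

Suppose a name $x$ has more than one cycle. By the second condition, some class $(x,y)$ contains two edges that lie on different cycles of $x$. Either switch of these edges merges the two cycles. The only other name affected is $y$. If the edges lie on different cycles of $y$, then these also merge. If they lie on the same cycle of $y$, then cutting them leaves two paths. Only one of the three pairings of the four ends closes up the paths separately. Hence one of the two switches keeps a single cycle at $y$. In both cases the total number of cycles decreases, a contradiction.
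\end{proof}

\section{Tilings for Small Angle Sum}
\label{small}

We prove the first part of Theorem \ref{thm1}. Since vertices are integer vectors, the balance condition has a rational solution. Therefore we have a list $v^1,\dots,v^\nu$ of admissible non-exceptional vertices, with repetitions, such that
\[
v^1+\dots+v^\nu=f\one.
\]
Let $\nu'$ be the number of odd vertices in the list. We repeat the whole list $26$ times, so that $f,\nu,\nu'$ are divisible by $26$. Adding up the angles gives $f\sum[i]=2\pi\nu$. Moreover, every vertex satisfies $2\pi\le(\max_i v_i)\sum[i]$. Therefore
\begin{equation}\label{big}
f\ge 600\nu,\qquad \max_i v^k_i\ge 600 \text{ for all }k.
\end{equation}
We will construct a gluing of $f$ tiles with exactly these vertices.

\subsection{Fans and Words}

Let $v$ be a member of the list. Fix a label $b$ with $v_b\ge 600$. Put $\epsilon=1$ if $v$ is odd, and $\epsilon=0$ if $v$ is even. We divide the corners of $v$ into a circular sequence of {\em fans}, where a fan $i^L$ of {\em length} $L$ stands for $L$ consecutive corners labelled $i$.
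\begin{enumerate}
\item[(a)] If $v$ is odd, the sequence is $0^{v_0}\,1^{v_1}\cdots(n-1)^{v_{n-1}}$.
\item[(b)] If $v$ contains only the label $b$, there is one {\em closed} fan $b^{v_b}$.
\item[(c)] Otherwise $v$ is even, with labels $l,l+1,\dots,m$ and $l\ne m$. If all $n$ labels occur, we choose $l,m\ne b$. Put $u_b=3$, and $u_i=1$ for $i\ne b$. The sequence is
\[
l^{v_l}\,(l+1)^{u_{l+1}}\cdots(m-1)^{u_{m-1}}\,m^{v_m}\,(m-1)^{v_{m-1}-u_{m-1}}\cdots(l+1)^{v_{l+1}-u_{l+1}}.
\]
\end{enumerate}
The fans of all the members of the list will be the names in our table. A fan $x$ of length $L(x)$ is to occur $L(x)$ times, in the column of its label. We call $x$ {\em long} if $L(x)\ge 32$. In each column, $v$ has at most two fans, and if there are two, then one has length $\le 3$.

A {\em word} is a string of names that is to be written in consecutive columns of one row. We always read it in the increasing direction of the columns. We associate the following words to $v$.

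\medskip
\noindent{\em Sweeps.} In (a) and (c), there are at least two fans of length $\ge 2$. In (a), this is where we use that $v$ is not exceptional. Each stretch of the circular sequence from one such fan to the next, both included, is a word called a {\em sweep}. Its labels are distinct and consecutive. The sides between its successive letters are marked, and these are the only marked sides. A fan of length $1$ lies inside one sweep. A non-closed fan of length $\ge 2$ is an end of two sweeps.

\medskip
\noindent{\em Bridge.} We call $v$ {\em special} if it is odd, and has exactly two fans $x,y$ of length $\ge 2$, with adjacent labels $i,i+1$. Then the sweeps are $xy$ and $y\cdots x$. The second one fills a whole row, and leaves an unmarked side of class $(x,y)$. For special $v$, we add one more word $xy$, called the {\em bridge}, in which the side is not marked.

\medskip
\noindent{\em Singles.} We add words consisting of one letter $x$, called {\em singles}, until $x$ occurs $g(x)$ times in the words of $v$. If $x$ is not long, then $g(x)=L(x)$. If $x$ is long, then $g(x)$ will be chosen in Section \ref{host}, subject to
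\begin{equation}\label{g}
6\le g(x)\le 31,\qquad g(x)\equiv L(x)\pmod 2.
\end{equation}

\begin{lemma}\label{words}
The words of $v$ have the following properties.
\begin{enumerate}
\item The number of letters in column $i$ is at most $34$. This number and the number of marked sides $\bar{i}$ are both $\equiv\epsilon\pmod 2$.
\item A long fan has at least three singles.
\item Only the sweep $y\cdots x$ of a special vertex has $n$ letters. In a word of $n-1$ letters, at least one end is a fan that has a single.
\item Among the words of fewer than $n$ letters, an even number begin with any given fan, and an even number end with it.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of letters in column $i$ is at most $31+3$, and has the parity of $v_i$. The number of marked sides $\bar{i}$ is $1$ in (a), and $0$ or $2$ otherwise. A fan occurs at most three times in the sweeps and the bridge. This proves the first two properties.

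For the third, consider (a). A sweep has $n$ letters only if $v$ is special. If $v$ is not special, then each end of a sweep has an odd number of singles. If $v$ is special, then a word of $n-1$ letters is $xy$, with $n=3$, and one of $x,y$ is long. Next consider (c). All fans labelled $b$ have length $\ge 3$ and have singles. Every sweep lies within the labels $l,\dots,b$ or within $b,\dots,m$, and each range has at most $n-1$ labels. Hence a sweep of $n-1$ letters has an end labelled $b$.

For the fourth, first suppose $v$ is not special. A fan of odd length $\ge 3$ begins one sweep, ends one sweep, and has an odd number of singles. A fan of even length has an even number of singles, and either is closed, or begins two sweeps, or ends two sweeps. If $v$ is special, then the sweep $xy$ and the bridge form a pair, and $x,y$ have even numbers of singles.
\end{proof}

\subsection{Blocks and Hosts}
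\label{host}

We divide the $f$ rows into {\em blocks}. Each $v^k$ gets a {\em vertex block} of $242+\epsilon$ rows, which will contain its words. The number $f-242\nu-\nu'$ of the remaining rows is positive and divisible by $26$. We divide them into {\em plain blocks} of $26$ rows.

For each block and each column, we choose a long fan of that column as the {\em host}. Every place in the block that is not covered by a word will be filled with the host of its column. Such entries are called {\em fillers}.

\begin{lemma}\label{hosts}
The hosts and the numbers $g(x)$ in \eqref{g} can be chosen such that every fan $x$ occurs exactly $L(x)$ times, and no fan is a host of the block of its own vertex.
\end{lemma}

\begin{proof}
The columns are independent, so we fix a column $i$. If $v^k$ has a long fan $x_k$ in this column, put $c_k=\lfloor (L(x_k)-31)/243\rfloor$. Otherwise put $c_k=0$. In both cases $243c_k\ge v^k_i-276$. By \eqref{big},
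\[
243\sum c_k\ge f-276\nu>243\nu.
\]
For this column, renumber the vertices such that $c_1\ge c_2\ge\cdots$. Then $c_1+\dots+c_j>j$ for all $j\ge 1$. Since the list was repeated, we also have $c_1=c_2\ge 2$.

Let $x_2$ host the first vertex block, and let $x_1$ host the second. For $k=3,\dots,\nu$, let the host of the $k$-th vertex block be some $x_j$ with $j<k$ that so far hosts fewer than $c_j$ blocks. This is possible because $c_1+\dots+c_{k-1}>k-1$.

Let $d(x)$ be the number of fillers $x$ in the vertex blocks, and put
\[
r(x)=L(x)-g(x)-d(x).
\]
First choose $g(x_1)\in\{6,7\}$ with the parity of $L(x_1)$. Then go through the other long fans $x_k$ in decreasing order of $k$. When we reach $x_k$, the numbers of letters in column $i$ of the blocks that it hosts are already fixed. Therefore $d(x_k)$ is known, and it is even by Lemma \ref{words}(1). Choose $g(x_k)$ between $6$ and $31$ such that $26$ divides $r(x_k)$. This choice satisfies \eqref{g}.

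Since $d(x_k)\le 243c_k\le L(x_k)-31$, all $r(x_k)$ are non-negative. The lengths of all the fans in the column add up to $f$. Hence $\sum r(x_k)=f-242\nu-\nu'$, and $26$ also divides $r(x_1)$. We distribute the plain blocks such that $x_k$ hosts $r(x_k)/26$ of them.
\end{proof}

\subsection{Filling the Table}

The occurrences of a long fan in different blocks still need to be linked. Let $x$ be a long fan in column $i$. List the blocks $B_0,B_1,\dots,B_t$, where $B_0$ is the block of its own vertex, and the others are the blocks hosted by $x$. For every two successive blocks $B,B'$ in this list, with hosts $y,y'$ in column $i+1$, we make the following {\em exchange}.
\begin{itemize}
\item Give $B'$ two copies of the one letter word $y$.
\item If $B\ne B_0$, give $B$ two copies of the one letter word $y'$. If $B=B_0$, replace two singles $x$ by two copies of the unmarked word $xy'$.
\end{itemize}
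Two fillers $y$ become $y'$, and two fillers $y'$ become $y$. Therefore the total number of occurrences of each name is unchanged. By Lemma \ref{words}(2), $x$ keeps at least one single. In particular, Lemma \ref{words}(3) remains true with the new words included.

After all the exchanges, a column of a plain block is covered by at most $4$ words. A column of a vertex block is covered by at most $34+6=40$ words. Indeed, the new letters in column $i+1$ come from at most two exchanges for the host of column $i$, and at most one exchange for a long fan of the vertex itself.

We now place the words of a block in its rows. Suppose each column is covered by at most $\lambda$ words. Extend the range of each word by the next two columns. Then each column lies in at most $3\lambda$ extended ranges. The words whose extended range contains column $0$ get one row each. The other extended ranges are intervals in $\{1,\dots,n-1\}$. Taking them in the order of their left ends, we can put them into $3\lambda$ further rows, with disjoint extended ranges in each row. Altogether we use at most $6\lambda$ rows. Since $6\cdot 4<26$ and $6\cdot 40<242$, we get the following.
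\begin{itemize}
\item Different words in the same row are separated on both sides by at least two fillers.
\item Every block has a {\em clean row}, which consists only of fillers.
\end{itemize}

\subsection{Proof of Theorem \ref{thm1}}

We verify the conditions of Lemma \ref{table}. The third holds because a non-closed fan is joined by marked sides to its predecessor and its successor in the circular sequence.

For the first condition, fix a block and a label $\bar{i}$. Consider the unmarked sides $\bar{i}$ with at least one end in a word. They can be grouped into pairs of the same class. The words from the exchanges come in identical pairs. The sides between the other words and fillers are paired by Lemma \ref{words}(4). The side inside the bridge is paired with the unmarked side of the sweep of $n$ letters. All the remaining unmarked sides $\bar{i}$ join two fillers, and so have the same class. Modulo $2$, their number is the number of rows minus the number of marked sides $\bar{i}$. This is even, by Lemma \ref{words}(1) in the case of a vertex block.

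We verify the second condition in three steps.

\medskip
\noindent{\em Every filler is linked to the corner in the same column of the clean row of its block.} This is immediate if the filler is next to another filler. Otherwise the rest of its row is one word of $n-1$ letters. An end $x$ of this word has a single in the same block. The side between $x$ and our filler has the same class as a side between this single and a filler. The latter filler is next to another filler, and the claim follows.

\medskip
\noindent{\em The $g(x)$ occurrences of a fan $x$ in the words of its own vertex are linked.} Here we include the two singles that may have become $xy'$. We may assume $L(x)\ge 2$. An occurrence in a sweep of $n$ letters is linked to the occurrence in the bridge. Every other occurrence is next to a filler. If $x$ has a single, then all these are linked to the single. If $x$ has no single, then either $L(x)=2$, or $L(x)=3$ and the vertex is special. In both cases there are two such occurrences. They have fillers on the same side, and are therefore linked.

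\medskip
\noindent{\em The exchanges provide the remaining links.} Consider the exchange for $x$ between $B$ and $B'$. In $B$, the new letter $y'$ is preceded by $x$, which is either a filler or the first letter of $xy'$. The class $(x,y')$ also occurs in the clean row of $B'$. This links the corners $x$ in $B$ treated above to the fillers $x$ in $B'$. It also links the new letter $y'$ to the fillers $y'$ in $B'$. In $B'$, the new letter $y$ is preceded by the filler $x$. The class $(x,y)$ also occurs in $B$, either in the clean row or at a single $x$. This links the new letter $y$ to the fillers $y$ in $B$.

\medskip
The three steps cover every corner, and show that all corners with the same name are linked. By Lemma \ref{table}, we can glue the unmarked sides such that each fan $x$ becomes one cycle or path of $L(x)$ corners. Now fold all the marked sides. The folds join the fans of $v^k$ in their circular order. We obtain a gluing whose vertices have contents $v^1,\dots,v^\nu$, and hence angle sum $2\pi$. Lemma \ref{orbifold} completes the proof. \qed

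\section{Tilings of a Given Surface}

We prove Theorem \ref{thm2}. The three conditions are necessary. The first is the Gauss--Bonnet formula. The second holds because the sides of length $\ell$ are glued in pairs. The same pairing around one vertex shows that every vertex lies in $\Lambda$, which gives the third.

For the converse, we use gluings without folds. We write $c\equiv c'$ if $c-c'$ is an integer multiple of $4\cdot\one$. An oriented gluing has even Euler characteristic. If it has $F$ tiles, then this means
\begin{equation}\label{parity}
\text{the number of vertices has the parity of }\tfrac{1}{2}F(n-2).
\end{equation}

\subsection{Basic Moves}

The {\em pillow} is the sphere obtained by doubling $P$ along its boundary. Switching an edge of a gluing with an edge of a pillow adds two tiles and $n-2$ vertices.

Let $g_0,\dots,g_{n-1}$ be nonzero elements that generate $K={\bb Z}_2\times{\bb Z}_2$, and let $g$ be their sum. Take four tiles indexed by $K$. Glue the side $\bar{i}$ of the tile $t$ to the side $\bar{i}$ of the tile $t+g_i$, such that corner $i$ meets corner $i+1$. This gluing is connected and orientable. Its vertices correspond to the elements of $K/\langle g\rangle$, and the edges $\bar{i}$ join $w$ to $w+g_i$. Since $n\ge 3$, we have the following two choices.
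\begin{itemize}
\item With $g=0$, we get a gluing $Q$ with four vertices of content $\one$. Every edge lies on a cycle through the four vertices.
\item Given labels $j,j'$, take $g_j=g_{j'}$ and $g\ne 0,g_j$. We get a gluing $D$ with two vertices of content $2\cdot\one$, joined by edges $\bar{j}$ and by edges $\overline{j'}$.
\end{itemize}
We use four moves. The first three follow from Lemma \ref{switch}, and preserve orientability.
\begin{enumerate}
\item[M1.] Two distinct adjacent vertices can be joined by an edge of any length that occurs in $P$, at the cost of adding $2\cdot\one$ to each. For this, switch the edge between them with an edge of a suitable $D$.
\item[M2.] Three distinct vertices $x,y,z$ on a path can be merged into one vertex with a loop, at the cost of adding $4\cdot\one$. For this, use M1 to obtain edges from $x$ to $y$ and from $y$ to $z$ of the same length, and switch them.
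\item[M3.] We can add $4\cdot\one$ to a vertex with a loop, and keep a loop. For this, switch the loop with an edge joining the two vertices of $D$.
\item[M4.] Two distinct adjacent vertices can be merged by cutting the edge between them and regluing it in the opposite direction. This adds a crosscap to the surface.
\end{enumerate}

A {\em part} is a set of at least two vertices that spans a connected subgraph. Its content is the sum of the contents of its vertices. By M1 and a switch, we can {\em join} parts $A,B$ in two different gluings. The result is a part with $|A|+|B|-2$ vertices, whose content is $\equiv$ the sum of the two contents.

\begin{lemma}\label{piece}
For $c\in\Lambda$ and $\epsilon\in\{0,1\}$, there is a connected oriented gluing whose vertices are divided into two parts $A,R$, such that the contents are $\equiv c$ and $\equiv -c$, and $|A|,|R|$ have the parity of $\epsilon$.
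\end{lemma}

\begin{proof}
Choose $c'\equiv c-(2+\epsilon)\one$ with positive coordinates. Consider the graph whose nodes are the edge lengths of $P$, with $c'_i$ arcs between $|\overline{i-1}|$ and $|\bar{i}|$ for each $i$. It is connected, and all degrees are even because $c'\in\Lambda$. An Euler circuit tells us how to glue tiles into a disk around a vertex $x$ of content $c'$. Double the disk along its rim. If the number of tiles is not divisible by $4$, switch an edge of the rim with an edge of a pillow. The vertices other than $x$ form a part.

Switch an edge from $x$ to a rim vertex $y$ with an edge of $Q$. This adds $\one$ to each of $x,y$, and creates a path $x,w,w',y$ with two new vertices of content $\one$. Let $A=\{x,w\}$ if $\epsilon=0$, and $A=\{x,w,w'\}$ if $\epsilon=1$. Then $A$ has content $\equiv c$, and the other vertices form a part $R$. The number of tiles is divisible by $4$. Hence $R$ has content $\equiv -c$, and $|A|+|R|$ is even by \eqref{parity}.
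\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

For fixed $n$, there are finitely many patterns of equal edge lengths. Therefore all the bounds below can be taken to depend only on $a$. Let $\sigma=\sum a_i$. The area of $P$ is $(n-2)\pi-\frac{2\pi\sigma}{N}$. By the first two conditions,
\[
\nu=\frac{f\sigma}{N}=\chi+\frac{1}{2}f(n-2)
\]
is a positive integer. By the third condition, $\{s\in\Lambda\colon a\cdot s=kN\}$ is a coset of the fixed lattice $\Lambda\cap a^{\perp}$ of rank $n-1$. For $0\le k\le\nu$, choose $s_k$ in this coset nearest to $\frac{kN}{\sigma}\one$. The distance is bounded, and we have $s_0=0$ and $s_\nu=f\one$. The vectors $v^k=s_k-s_{k-1}$ satisfy $a\cdot v^k=N$, and are within bounded distance of $\frac{N}{\sigma}\one$. Moreover, up to $\equiv$, the $s_k$ belong to a finite set that is independent of $N$ and $S$.

For $1\le k<\nu$, apply Lemma \ref{piece} to $c=s_k$, with $\epsilon$ the parity of $k$, to get parts $A_k,R_k$. By the finiteness, these gluings can be chosen with bounded numbers of tiles.

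For $k=\nu$, start with a pillow if $f$ is even. If $f$ is odd, then all $n_\ell$ are even, and we start with one tile whose sides are glued orientably in pairs. Add a bounded number of pillows, until there are at least five vertices and the number of tiles is congruent to $f$ modulo $4$. Let $A_\nu$ consist of all the vertices. Its content is $\equiv s_\nu$. By \eqref{parity}, $|A_\nu|$ has the parity of $\nu-\chi$.

Put $U_1=A_1$. For $2\le k\le\nu$, join $R_{k-1}$ and $A_k$ to form a part $U_k$. We get a connected oriented gluing whose vertices are divided into parts $U_k$ of content $\equiv v^k$. For $k<\nu$, the number $|U_k|$ is odd and at least $3$. The number $|U_\nu|$ is at least $5$, and has the parity of $\chi+1$.

If $S$ is not orientable, apply M4 inside $U_\nu$, once if $\chi$ is odd and twice if $\chi$ is even. Now every $|U_k|$ is odd and at least $3$. By repeating M2, we merge $U_k$ into one vertex with a loop. Its content $c^k$ is bounded, and $c^k\equiv v^k$. If $N$ is large enough, then $v^k-c^k$ is a positive multiple of $4\cdot\one$, and M3 raises the content to exactly $v^k$.

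Every vertex now has angle sum $2\pi$. The gluing is a connected hyperbolic surface with $f$ tiles and $\nu$ vertices. It has the Euler characteristic and the orientability of $S$, and is therefore homeomorphic to $S$. \qed

\section{Tilings by Triangles}

We write contents in the order $\alpha,\beta,\gamma$, and denote a side by the angles at its ends.

\subsection{Triangles with an Irrational Angle}

We first prove the necessity in Theorem \ref{thm3}. By the Gauss--Bonnet formula, $\theta$ is a rational multiple of $\pi$. Suppose the triangle is isosceles, with $\beta=\gamma$. Then every vertex $v$ in the tiling satisfies $v_1+v_2=2v_0$, since otherwise all the angles are rational multiples of $\pi$. Hence $v_0\theta=2\pi$.

Suppose the edge lengths are distinct and $\frac{2\pi}{\theta}$ is not an integer. The vertices in the tiling do not span ${\bb R}^3$, and none is a multiple of $\one$. Since they are balanced, two of them point in opposite directions in ${\bb R}^3/{\bb R}\one$. By Lemma \ref{necessary}, the coordinates of each have the same parity. Up to permuting the angles, the two vertices are therefore
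\begin{equation}\label{vw}
v=m\one+2p(s+t,s,0),\qquad w=m'\one+2q(0,t,s+t),
\end{equation}
with integers as in the theorem.

For the sufficiency, we construct gluings that satisfy Lemma \ref{orbifold}. We use two operations on folded sides.
\begin{itemize}
\item {\em Padding.} Unfold a side, glue a new tile to it, and fold the other two sides of the new tile. This adds $\one$ to the vertex, and gives it one more folded side.
\item {\em Chaining.} Suppose several distinct vertices have two folded sides each, all of the same length. Put the vertices in a row. For every two neighbours, unfold one side of each and glue the two sides together. This merges the vertices into one vertex with two folded sides.
\end{itemize}
If $\frac{2\pi}{\theta}$ is an integer, we take one tile and fold all its sides. It remains to treat the vertices \eqref{vw}. By symmetry, we have either $s,t\ge 1$, or $s=0$ and $t=1$.

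\medskip
\noindent{\em Case $s,t\ge 1$.} Apply Lemma \ref{table} to the unmarked table with $2s$ rows $xyz$ and $2t$ rows $xy'z$. We get a gluing with four vertices $x,y,y',z$. Cut one edge $xy$ and one edge $y'z$, and fold the four sides. This leaves two vertices, of contents $2(s+t,s,0)$ and $2(0,t,s+t)$, with two folded sides each. Arrange $pq$ copies of the gluing in a $p\times q$ grid. Chain the first vertices along the $q$ lines of length $p$, and the second vertices along the $p$ lines of length $q$. Padding then gives the contents $v$ and $w$.

\medskip
\noindent{\em Case $s=0$, $t=1$, $m=0$.} Cut the edge $\beta\gamma$ of a pillow and fold both sides. The vertices have contents $(2,0,0)$ and $(0,2,2)$, and the first has angle sum $\frac{2\pi}{p}$. Take $q$ copies, chain the second vertices, and pad to get $w$.

\medskip
\noindent{\em Case $s=0$, $t=1$, $m\ge 1$.} Place tiles $T_0,\dots,T_{2p}$ around a common corner $\alpha$, each being the mirror image of the previous one. We may assume that the two outer sides at this corner are $\alpha\gamma$ of $T_0$ and $\alpha\beta$ of $T_{2p}$. Fold both. The sides $\beta\gamma$ of $T_0$ and $T_{2p}$ are now adjacent. Gluing them closes up a vertex of content $\one+(2p,0,0)$, which we pad to $v$. Also fold the sides $\beta\gamma$ of $T_2,T_4,\dots,T_{2p-2}$.

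The result is a disk with at least two cone points of order $2$. Its boundary has $p$ sides $\beta\gamma$, and $p$ vertices of content $(0,2,2)$. A $q$-cycle is a product of two permutations of order at most $2$. Assign these to two of the cone points, and the identity to the others. This defines a $q$-fold orbifold cover $\Omega$ with connected boundary. All interior vertices of $\Omega$ have content $v$, and the boundary has $pq$ vertices of content $(0,2,2)$.

If $m'=0$, then $q(\beta+\gamma)=\pi$, and so $q\ge 2$. Draw a path with $p$ nodes in the plane, and attach half edges so that all nodes have degree $q$. The walk around this tree has $pq$ steps, two for each edge and one for each half edge. Glue the boundary of $\Omega$ according to the walk, folding the sides that correspond to half edges. Every node becomes a vertex of content $w$.

If $m'\ge 1$, fold the boundary sides of $\Omega$, except for every $q$-th one. This leaves $p$ boundary vertices of content $(0,2q,2q)$. Form a ring of $2p$ tiles, glued by half turns along the sides $\alpha\beta$ and $\alpha\gamma$ alternately. Each of its two boundary circles has $p$ sides $\beta\gamma$, and $p$ vertices of content $\one$. Close both circles with copies of the folded $\Omega$. We get $2p$ vertices of content $\one+(0,2q,2q)$, which finishes the case $m'=1$.

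These vertices are matched in pairs by the edges $\alpha\beta$ of the ring. If $m'\ge 2$, switch each of these edges with the edge $\alpha\beta$ of a new ring of two tiles, whose sides $\beta\gamma$ are folded. This adds $\one$ and a folded side to each of the $2p$ vertices. Padding gives $w$, and completes the proof of Theorem \ref{thm3}. \qed

\subsection{Balanced Triangles That Do Not Tile}

\begin{proposition}\label{bad}
The following triangles have distinct edge lengths, and their admissible vertices are balanced. However, they have no edge-to-edge tiling of ${\bb H}^2$.
\begin{enumerate}
\item $\beta=\frac{\pi}{q}$, $\gamma=\frac{\pi}{r}$, $\alpha=\frac{2\pi-\beta-\gamma}{m}$, where $q,r,m$ are distinct odd primes and $m>2qr$.
\item $\alpha=\frac{3\pi}{8}$, $\beta=\frac{\pi}{4}$, $\gamma=\frac{\pi}{3}$. This triangle has no exceptional vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
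A tiling has two kinds of edges. Along a {\em mirror edge}, equal corners meet at both ends. Along the other edges, different corners meet at both ends.

For the first triangle, a vertex $(x,y,z)$ satisfies
\[
\tfrac{x}{m}(2qr-q-r)+yr+zq=2qr.
\]
Hence $x=0$ or $m$, and the admissible vertices are $(m,1,1)$, $(0,2q,0)$, $(0,0,2r)$. They are balanced. At these vertices, the two edges of any corner $\beta$ are of the same kind, and so are the two edges of any corner $\gamma$. Therefore all three edges of each tile are of the same kind. On the other hand, the vertex $(m,1,1)$ must appear. It has a corner $\alpha$ between another $\alpha$ and a different corner, a contradiction.

For the second triangle, a vertex satisfies $9x+6y+8z=48$. The admissible vertices are $(4,2,0)$, $(0,8,0)$, $(0,0,6)$. They are balanced, with coefficients $\frac14,\frac1{16},\frac16$. The tiles around the vertices $(0,0,6)$ form hexagons, with angles $2\alpha$ and $2\beta$ alternately. The two edges of a hexagon at an angle $2\beta$ are of the same kind. An angle $2\alpha$ meets one other angle $2\alpha$ and one angle $2\beta$, so its two edges are of different kinds. Then the kind changes exactly three times around the hexagon, a contradiction.
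\end{proof}

\end{document}
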